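\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\Gm{\CC^{\times}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\def\St{\mathcal S}
\def\W{\mathfrak W}
\def\T{\mathfrak T}
\def\t{\mathbf t}
\def\gs{\sigma}
\def\Res{\operatorname{Res}}
\def\res{\operatorname{res}}
\def\ev{\operatorname{ev}}
\def\eu{\operatorname{eu}}
\def\Td{\operatorname{Td}}
\def\Aut{\operatorname{Aut}}
\def\Ind{\operatorname{Ind}}
\def\Hom{\operatorname{Hom}}

\title[Quantum elliptic cohomology]
{Quantum elliptic cohomology and beyond. \\ Lefschetz and mirror theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define permutation-equivariant GW-invariants associated with an arbitrary finitely generated group $A$. They are the cohomological invariants for $A=0$, the K-theoretic ones for $A=\ZZ$, and orbifold elliptic genera of moduli spaces of stable maps for $A=\ZZ^2$. For every $A$, we prove the quasimap wall-crossing formula in all genera, the quantum Lefschetz theorem for all projective manifolds, and a mirror formula which gives all genus-$0$ invariants of smooth projective free quotients $V/\!/G$. In the elliptic case, the answers are elliptic hypergeometric series. All three results come from one residue formula, which does not depend on the cohomology theory.
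\end{abstract}

\maketitle

\section*{Introduction}

The series
\begin{equation}\label{quintic}
\sum_{d\geq 0} Q^d\, \frac{\prod_{j=1}^{5d} e(5H+ju)}{\prod_{j=1}^{d} e(H+ju)^5}
\end{equation}
is known to count rational curves on the quintic threefold in two senses. For $e(u)=u$, it is the series of the classical mirror formula, and the quantum Lefschetz theorem of Coates and Givental \cite{CoGi} explains its shape. For $e(u)=1-\exp(-u)$, it represents K-theoretic invariants, provided that permutations of the marked points are taken into account. The corresponding Lefschetz theorem was derived by Givental \cite{XI} from his quantum Adams--Riemann--Roch formula.

These two functions are coordinates on the additive and the multiplicative group. The remaining one-dimensional groups are elliptic curves. When $e$ is a ratio of theta functions, series of the type (\ref{quintic}) occur as vortex partition functions of four-dimensional gauge theories \cite{NP}. What do they count?

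The difficulty is that such a series has poles at all torsion points of the group. In K-theory, the poles at roots of unity come from symmetries of stable maps. The cobordism-valued theory of \cite{CGL} allows any formal group, but it ignores the symmetries and sees only the pole at the origin. Its refinement by Huq-Kuruvilla \cite{HK} sees cyclic symmetries. An elliptic curve calls for commuting pairs of symmetries, as in the character theory of Hopkins--Kuhn--Ravenel \cite{HKR} and the orbifold elliptic genus of Borisov--Libgober \cite{BL}. Abouzaid, McLean and Smith \cite{AMS} have constructed GW-invariants in Morava K-theories, but we know of no mirror or Lefschetz theorem beyond chromatic height one.

This paper proves such theorems. We let an arbitrary finitely generated group $A$ act on stable maps, and integrate arbitrary multiplicative characteristic classes over the fixed loci. The group $\ZZ^h$ corresponds to height $h$, and its sublattices take over the role of Adams operations. Theorem 1 is the wall-crossing formula in all genera, Theorem 2 is quantum Lefschetz, and Theorem 3 is the mirror formula. In particular, (\ref{quintic}) with an elliptic $e$ represents orbifold elliptic genera of the spaces of stable maps to the quintic.

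For quasimaps, the cases of Theorem 1 in cohomology and K-theory are due to Zhou \cite{Zh} and Zhang--Zhou \cite{ZZ}, following Ciocan-Fontanine and Kim \cite{CK}. Our proof uses neither their master spaces nor Riemann--Roch formulas. We push everything forward to the stack of semistable quasimaps to $\PP^N$. This stack was studied by Stephens \cite{St}, who proposed it as a route to K-theoretic wall-crossing by non-abelian localization. On its fixed loci we prove a residue formula for arbitrary homology classes. Since the formula is indifferent to the characteristic classes being integrated, it serves all theories at once.

Our invariants are defined by character formulas over a $\QQ$-algebra. We make no claims about torsion, and do not prove a comparison with the homotopy-theoretic invariants of \cite{AMS}.

\section{Orientations}

Fix a finitely generated group $A$ and a commutative $\QQ$-algebra $R$. All actions and representations of $A$ are assumed to factor through finite quotients, and all subgroups to have finite index.

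For a stack $\M$, let $\M^A$ be the stack of objects of $\M$ equipped with an action of $A$. A vector bundle on $\M$ splits over $\M^A$ as $V=\oplus_\rho V_\rho\otimes\rho$, where $\rho$ runs over irreducible representations. We write $V^A$ for $V_1$. If $\M$ is smooth, so is $\M^A$. If $\M$ has a perfect obstruction theory, its invariant part is one on $\M^A$ \cite{GP,To}.

A {\em multiplicative class} $c$ is a collection of series $c_\rho(x)\in R[[x]]$. Its value $c(V)$ is the product of the $c_\rho(x)$ over all $\rho$ and all Chern roots $x$ of $V_\rho$. If all $c_\rho$ are units, $c$ is called {\em invertible}, and extends to complexes. An {\em orientation} is a multiplicative class $e$ such that $e_1(x)/x$ and all $e_\rho$ with $\rho\neq 1$ are units. It defines an invertible class and a fundamental class:
\[ \Td(V):=\eu(V^A)/e(V), \qquad [\M]^A:=\Td(T^{vir}_{\M})\cap[\M^A]^{vir}, \]
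where $\eu$ is the top Chern class.

For a subgroup $B\subset A$, put $c_B(V):=c(\Ind_B^A V)$. By Frobenius reciprocity, $e_B$ is an orientation for $B$. When $A$ permutes the factors of $\M^{A/B}$, the fixed locus is $\M^B$, and its fundamental class is $[\M]^B$.

Let $f:\M'\to\M$ be a morphism of smooth stacks, or a base change of one, and $f^!$ the Gysin map between the fixed loci. Put $f^\dagger:=\Td(T_f)f^!$. This map commutes with proper push-forwards, and takes $[\M]^A$ to $[\M']^A$ when the obstruction theories are compatible. For an immersion with normal bundle $\nu$,
\begin{equation}\label{dagger}
\frac{f^\dagger}{e(\nu)}=\frac{f^!}{\eu(\nu^A)}
\end{equation}
whenever the denominators can be inverted.

\medskip

{\tt Examples.} (0) For $A=0$ and $e=x$, we get the virtual fundamental class.

(1) For $A=\ZZ$, characters are elements $\xi\in\QQ/\ZZ$. With $e_\xi(x)=1-\exp(-2\pi i\xi-x)$, integration over $[\M]^A$ computes holomorphic Euler characteristics, by the virtual Kawasaki formula \cite{To}.

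(2) For $A=\ZZ^2$, identify characters with torsion points $\xi=a+b\tau$ of the curve $\CC/(\ZZ+\ZZ\tau)$. For the odd theta function $\theta$ and a non-torsion point $z$, put
\[ e_\xi(x)=\exp(2\pi i bz)\, \frac{\theta(\xi+x/2\pi i)}{\theta(\xi+x/2\pi i-z)} .\]
For smooth proper $\M$, the degree of $[\M]^A$ is the orbifold elliptic genus \cite{BL}. One can also take for $e$ any elliptic function with a simple zero at $0$ and no other zeroes or poles at torsion points.

(3) For a finite group $A$ and series $e_\rho$ with indeterminate coefficients, the degree of $[\M]^A$ records all characteristic numbers of the fixed locus, as in equivariant cobordism theory.

\section{Correlators}

A line bundle with first Chern class $x$, on which $B$ acts by a character $\xi\in\Hom(B,\QQ/\ZZ)$, will be said to have the {\em root} $u=(\xi,x)$. Roots add under tensor products. By regular functions of $u$ we mean elements of $\O_B:=\prod_\xi R[[x]]$. Let $\K_B\subset\prod_\xi R((x))$ consist of the functions with finitely many poles.

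The function $\varphi_B:=1/e_B(u)$ has only one pole, a simple one at $u=0$. Hence the derivatives of its translates by characters span a complement to $\O_B$ in $\K_B$. Write $f=[f]_{+}+[f]_{-}$ accordingly, with $[f]_{+}\in\O_B$. Put $\Res f:=e_B'(0)\sum_\xi\Res_{x=0}f_\xi\,dx$, so that $\Res\varphi_B=1$. Then
\begin{equation}\label{cauchy}
[f]_{\pm}(w)=\mp\Res_u f(u)\,\varphi_B(w-u).
\end{equation}
For the upper sign, the contour encloses the pole $u=w$, that is, we expand in powers of $x_w/x$. For the lower sign, we expand in powers of $x/x_w$. Both formulas are immediate for $f\in\O_B$ and for translates of $\varphi_B$, and follow for the derivatives by differentiation.

Let $X\subset\PP^N$ be a projective manifold, and $\mathbf H=H^{even}(X;R)$. Fix a vector bundle $E$ on $X$ and an invertible class $c$. The theory is {\em untwisted} if $E=0$. Novikov's monomials $Q^\gs$ are indexed by a submonoid $\Sigma$ of a lattice. It contains the classes of curves in $X$, and may have further generators serving as parameters. We assume that the degree of curves extends to an additive function $\deg:\Sigma\to\ZZ_{\geq0}$ which has finite fibers and vanishes only at $0$.

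An {\em input} is a collection $\t=(\t_B)_{B\subset A}$, invariant under conjugation by $A$, of series
\[ \t_B=\sum_{\gs\neq0}\t_{B,\gs}(u)\,Q^{[A:B]\gs},\qquad \t_{B,\gs}\in\mathbf H\otimes\O_B. \]
For a finite $A$-set $O$, let $X_{g,O,\beta}$ be the space of stable maps with markings labeled by $O$. In forming its fixed locus, we require that $A$ permute the markings in the given way. Choose a marking $i$ in each orbit, with stabilizer $B_i$, and let $u_i$ be the root of the {\em tangent} line at it. Put $\t^O:=\prod_i\ev_i^*\t_{B_i}(u_i)$, and define the genus-$g$ potential
\[ \F_g(\t):=\sum_{O,\beta}\frac{Q^\beta}{|\Aut O|}\int_{[X_{g,O,\beta}]^A}c(E_{g,O,\beta})\,\t^O. \]
Here $E_{g,O,\beta}$ is the derived push-forward of $E$ along the universal curve. The sum is over isomorphism classes of $A$-sets, and amounts to integration over the quotients $X_{g,n,\beta}/S_n$.

In genus $0$, add a fixed marking $0$ and define the J-function
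\[ J_A(\t):=e(u)+\t_A(u)+\sum_{O,\beta}\frac{Q^\beta}{|\Aut O|}\,
\frac{\ev_{0*}\left(\varphi_A(u+u_0)\,c(E_{0,0\sqcup O,\beta})\,\t^O\right)}{c(E)}. \]
The push-forward is taken with respect to the fundamental classes $[X_{0,0\sqcup O,\beta}]^A$ and $[X]^A$. Replacing $A,e,c,Q$ by $B,e_B,c_B,Q^{[A:B]}$, and using the $\t_{B'}$ with $B'\subset B$, we get $J_B(\t)$. Note that $[J_B(\t)]_{+}=e_B+\t_B$.

Let $\L_X^{tw}$, or $\L_X$ in the untwisted case, be the set of all collections $(J_B(\t))_{B\subset A}$. In Example (0), this is the usual Lagrangian cone. In Example (1), it is the range of the J-function in \cite{XI}, with $\t_{r\ZZ}=\Psi^r\t_r$ and $q=\exp(-u)$.

\section{Formulations}

A {\em quasimap to $\PP^N$} is a connected nodal marked curve $C$ with a line bundle and $N+1$ sections. Their common zeroes, the {\em base points}, must be finite in number and avoid the nodes and markings. The {\em length} of a base point is the common order of vanishing. A {\em tail} is a smooth rational component whose only special point is a node.

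We consider two kinds of curves with base points in $X$. Both carry unordered {\em light points} $y$, each with a label $\gs_y\in\Sigma\setminus0$.

\medskip

(a) {\em Quasimaps} \cite{CKM,CKbig}. Let a connected reductive group $G$ act on an affine variety $W$ with at most lci singularities. Assume that, for a given character, $W^{ss}=W^s$ is smooth, $G$ acts on it freely, and $X=W/\!/G$ is projective. Embed $X$ by invariant sections of a power $L$ of the polarization whose common zero locus is $W\setminus W^{ss}$. Let $E$ come from a representation $U$ of $G$, and let $\Sigma$ contain the classes of quasimaps.

An object consists of a curve $C$, a $G$-bundle $P$, and a section of $P\times_GW$ which sends the generic points, nodes and markings to $W^{ss}$. Light points lie anywhere except at nodes and markings, and may coincide. Put
\[ M=L\left(\textstyle\sum_y\deg(\gs_y)\,y\right),\qquad \E=P\times_GU. \]
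An orbit of light points with stabilizer $B$ and label $\gs$ carries a prescribed class $a_{B,\gs}\in H^{even}((BG\times B\Gm)^B;R)$, evaluated on $(P|_y,T_yC)$. These classes are assumed conjugation-invariant.

\medskip

(b) {\em Bubbles.} Let $X$ be arbitrary, and let $E=\oplus E_k$ be a sum of line bundles. Extend their degrees on curves to additive functions $\ell_k:\Sigma\to\ZZ$.

An object consists of a curve $C$ and a stable map $(\varrho,f):C'\to C\times X$ marked by the light points. Here $\varrho$ contracts some rational trees and is an isomorphism elsewhere. No trees or light points lie over the nodes and markings of $C$. Put
\begin{align*}
M&=\det R\varrho_*\left(f^*\O(1)\left(\textstyle\sum_y\deg(\gs_y)\,y\right)\right),\\
\E&=\oplus_k\det R\varrho_*\left(f^*E_k\left(\textstyle\sum_y\ell_k(\gs_y)\,y\right)\right).
\end{align*}
The light points carry a prescribed input $\mathbf s$. The obstruction theory is the usual one for maps $C'\to X$. The stack of contractions $C'\to C$ is \'etale over the stack of curves $C'$.

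\medskip

In both cases, an object has a class $\gs\in\Sigma$, the sum of its curve class and its labels. The line bundle $M$ with its natural sections is a quasimap $C\to\PP^N$ of degree $\deg\gs$; in case (b), this is the standard contraction \cite{LLY,PR}. If this quasimap has no base points, the object is just a map to $X$, and $\E$ is the pull-back of $E$.

Let $\Q$ denote the stack of objects. Write $[\Q]^A_\bullet$ for $[\Q]^A$ capped with $c(R\pi_*\E)$ and with the classes carried by the light points, where $\pi$ is the projection of the universal curve $C$. For $g\geq1$, define $\F_g^{0+}$ by the same formula as $\F_g$, integrating $[\Q]^A_\bullet$ over those objects whose quasimap has no tails and no unstable components of degree $0$.

Finally, let $\G_\gs$ be the space of objects of class $\gs$ on the parameterized curve $C=\PP^1$ with one marking $\infty$. The group $\Gm$ acts by rotations. Let $\G_\gs^0$ be the fixed locus, and $N^{vir}$ its virtual normal bundle. Define the I-functions by
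\[ I_B(u)\cap[X]^B:=\frac{1}{c_B(E)}\sum_\gs Q^{[A:B]\gs}\ev_{\infty*}\frac{[\G^0_\gs]^B_\bullet}{e_B(N^{vir})}. \]
Here $u=(\xi,x)$ is the root of $T_0\PP^1$. That is, $B$ rotates $\PP^1$ through the character $\xi$, and $x$ is the equivariant parameter of $\Gm$. The coefficients of $I_B$ lie in $\mathbf H\otimes\K_B$, and its constant term is $1$.

\medskip

{\tt Theorem 1} (Wall-crossing). {\em In either case {\em (a)} or {\em (b)}, and for any $A$, $e$ and $c$, put $\mu_B:=[e_BI_B]_{+}-e_B$. Then
\[ e_BI_B=J_B(\mu)\ \text{ for all } B\subset A, \]
so that $(e_BI_B)\in\L_X^{tw}$. Moreover, for all $g\geq1$ and all inputs $\t$,
\[ \F_g^{0+}(\t)=\F_g(\t+\mu). \]}

The proof occupies the last two sections. In the applications we use the notation
\[ (c;y)_k:=\prod_{j=1}^kc(y+ju)\ \ (k\geq0),\qquad (c;y)_k:=\prod_{j=k+1}^0\frac{1}{c(y+ju)}\ \ (k<0). \]
A line bundle on $X$ and its root are denoted by the same letter.

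\section{Quantum Lefschetz}

{\tt Theorem 2} (Quantum Lefschetz). {\em Let $X$ be any projective manifold, and $E=\oplus E_k$ a sum of line bundles. For a point $f\in\L_X$ with components $f_B=\sum_\gs f_{B,\gs}Q^{[A:B]\gs}$, put
\[ f^E_B:=\sum_\gs f_{B,\gs}\,Q^{[A:B]\gs}\prod_k(c_B;E_k)_{\ell_k(\gs)}. \]
Then $f\mapsto f^E$ is a bijection from $\L_X$ to $\L_X^{tw}$.}

\medskip

{\tt Proof.} Write $f=J(\mathbf s)$ and use case (b). At a point of $\G_\gs^0$, the map is constant on $\PP^1$. Over $0$ there is either nothing, or a single light point, or a stable map attached at its marking $0$. The normal bundle is, respectively, zero, the line $T_0\PP^1$, and the sum of this line with the line smoothing the node. The latter has the root $u+u_0$. Without twisting, the three cases therefore add up to $I_B=f_B/e_B$.

The $k$th summand of $\E$ coincides with $\ev_\infty^*E_k$ away from $0$, and has degree $\ell_k(\gs)$. So it equals $\ev_\infty^*E_k\otimes\O(\ell_k(\gs)\cdot0)$. Its cohomology contributes $c_B(E_k)\,(c_B;E_k)_{\ell_k(\gs)}$. Thus $e_BI_B=f_B^E$ in the twisted theory, and $f^E\in\L_X^{tw}$ by Theorem 1.

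The coefficient of $[f_B^E]_{+}$ indexed by $\gs$ is $\mathbf s_{B,\gs}$ times a unit of $\mathbf H\otimes\O_B$, plus terms which involve only the $\mathbf s_{B',\gs'}$ with $\deg\gs'<\deg\gs$. By induction on the degree, every input of the twisted theory comes from a unique $\mathbf s$. $\Box$

\medskip

For $A=0$ and $A=\ZZ$, with $c$ the equivariant Euler class or its inverse, these are the hypergeometric modifications of \cite{CoGi} and \cite[Theorem 3]{XI}.

\medskip

{\tt Corollary.} {\em Suppose that the $E_k$ are globally generated, that $\ell_k\geq0$ on $\Sigma$, and that $Y\subset X$ is the zero locus of a transversal section of $E$. Then $f^E$, formed with $c=e$ and restricted to $Y$, lies in $\L_Y$. Here curve classes in $Y$ are replaced by their images in $\Sigma$.}

\medskip

Indeed, apply Theorem 2 to $c_\rho(x)=e_\rho(x+\lambda)$ over $R((\lambda))$. The twisting enters the J-function only through the vector bundle $E'=\ker(E_{0,0\sqcup O,\beta}\to\ev_0^*E)$. Hence both $f^E$ and the J-function are power series in $\lambda$, and we can set $\lambda=0$. Inside $\ev_0^{-1}(Y)$, the space of stable maps to $Y$ is cut out by a section of $E'$, compatibly with the obstruction theories \cite{KKP}. Taking invariant parts, we see that its fundamental class pushes forward to $e(E')$. So the twisted J-function restricts to the J-function of $Y$.

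\section{The mirror formula}

In case (a), let $W=V$ be a representation of $G$. Denote the weights of $V$ by $v$, the weights of $U$ by $w$, and the roots of $G$ by $\alpha$. We regard them as linear functions of the Chern roots $p$ of the bundle $V^{ss}\to X$. Put $a_B:=\sum_\gs a_{B,\gs}Q^{[A:B]\gs}$.

\medskip

{\tt Theorem 3} (Mirror formula). {\em For $X=V/\!/G$, the points of $\L_X^{tw}$ are exactly the collections
\begin{align*}
f_B=e_B(u)\sum_\beta\ &Q^{[A:B]\beta}\ \frac{\prod_\alpha(e_B;\alpha)_{\alpha(\beta)}\ \prod_w(c_B;w)_{w(\beta)}}{\prod_v(e_B;v)_{v(\beta)}}\\
&\times\exp\left(\sum_{B'\subset B}\frac{a_{B'}(p+\beta u,\,u)}{[B:B']\ e_{B'}(u)}\right),
\end{align*}
where $\beta$ runs over the cocharacters of a maximal torus, and the classes $a_{B,\gs}$ are arbitrary conjugation-invariant ones.}

\medskip

Individual terms have the factors $e_B(\alpha)$ in their denominators. These cancel in the sum over each Weyl orbit, and that sum is a class on $X$. In the exponent, $u$ is restricted to $B'$.

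\medskip

{\tt Proof.} We compute $I_B$, first without light points. We use the description of the fixed locus from \cite{We}. Its components correspond to Weyl orbits of cocharacters $\beta$, and equal $(V_\beta\cap V^{ss})/P_\beta$. Here $V_\beta$ is the sum of the weight spaces with $v(\beta)\geq0$, and $P_\beta$ is the parabolic subgroup with the roots $\alpha(\beta)\geq0$. The virtual normal bundle is the moving part of the cohomology of $P\times_G(V-\mathfrak g)$ on $\PP^1$.

A weight $y$ with $y(\beta)=k$ contributes the roots $y+ju$ to $H^0$ for $0\leq j\leq k$, and to $H^1$ for $k<j<0$. This accounts for the factors with $j\neq0$, and for all factors involving $c_B$.

The map $\ev_\infty$ is the embedding into $V^{ss}/P_\beta$, followed by the projection of this flag bundle to $X$. The image of the embedding is cut out by a regular section of $V/V_\beta$. So the first push-forward multiplies by $\prod_{v(\beta)<0}e_B(v)$. The second one divides by $\prod_{\alpha(\beta)<0}e_B(\alpha)$ and sums over the Weyl orbit. These are the factors with $j=0$. In particular, orbits with empty fixed loci contribute zero.

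On the fixed locus, all light points sit at $0$, where $P$ has the roots $p+\beta u$. They form an arbitrary labeled $B$-set. An orbit $B/B'$ has the normal bundle $\Ind_{B'}^BT_0\PP^1$, and contributes $a_{B'}/e_{B'}(u)$. Summing over $B$-sets with the weights $1/|\Aut|$ gives the exponential. Thus $f_B=e_BI_B$, and $f\in\L_X^{tw}$ by Theorem 1.

The coefficient of $[f_B]_{+}$ indexed by $\gs$ is $a_{B,\gs}(p,u)$, plus terms which involve only the $a_{B',\gs'}$ with $\deg\gs'<\deg\gs$. The Kirwan map $H^*(BG;R)\to\mathbf H$ is onto. Choosing a linear section of it, we obtain any prescribed input by induction on the degree. $\Box$

\medskip

The same induction is an algorithm for computing any genus-$0$ correlator appearing in the J-function. The exponential factor extends the big I-functions of \cite{CKbig}.

\section{Examples}

For the point, Theorem 3 says that $\L_{pt}$ consists of the collections
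\[ f_B=e_B(u)\exp\left(\sum_{B'\subset B}\frac{a_{B'}(u)}{[B:B']\ e_{B'}(u)}\right). \]
For $A=\ZZ$, the exponent is the familiar sum of Adams operations \cite{III}. For $A=\ZZ^2$, it is a sum of Hecke operators, as in the formulas for symmetric products \cite{DMVV,Ga}. On the other side of the equality are the orbifold elliptic genera of $\overline{\M}_{0,n+1}/S_n$.

As a check, take $A=\ZZ^2$ and $a_B=Q^{[A:B]}$, and write $\varphi=\varphi_A$. The coefficient of $Q^2$ in $f_A$ is $\frac12\sum_{2\xi=0}\varphi(u+\xi)$. This is the contribution of $\overline{\M}_{0,3}/S_2=B\ZZ_2$. At a character $\eta$ of order $3$, the coefficient of $Q^3$ has the polar part $\frac13\varphi(2\eta)\varphi(u-\eta)$. This is the contribution of the two points of $\overline{\M}_{0,4}$ with $3$-fold symmetry.

Now let $W$ be the cone over a smooth quintic $X\subset\PP^4$, and $G=\Gm$. Without light points, the fixed locus in each degree $d$ is $X$. Its virtual normal bundle has the roots $H+ju$ with $1\leq j\leq d$, five times each, minus the roots $5H+ju$ with $1\leq j\leq5d$. So $I_B$ is the series (\ref{quintic}), with $e_B$ and $Q^{[A:B]}$ in place of $e$ and $Q$.

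Theorem 1 thus answers the question of the Introduction. The elliptic series (\ref{quintic}), multiplied by $e(u)$, is a value of the elliptic J-function of the quintic. The input is read off from this series and its analogues on the isogenous curves. The same input converts the elliptic invariants of stable maps into those of quasimaps in every positive genus.

\section{A residue formula}

No orientation is used in this section. By $H_*$ we mean the lowest weight part of Borel--Moore homology with coefficients in $R$, completed over degrees and connected components. For quotient stacks, it is computed from finite-dimensional approximations.

This group contains the classes of algebraic cycles. It is preserved by proper push-forwards, by Gysin maps, and by cap products with classes coming from projective manifolds or classifying stacks of reductive groups. We use two consequences of mixed Hodge theory \cite[\S 8.2]{De}. The sequence $H_*(Z)\to H_*(\M)\to H_*(\M\setminus Z)$ is exact for closed $Z$, and the push-forward along a finite surjective map is onto.

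Fix $m\geq1$, and consider quasimaps to $\PP^N$ of genus $g$ and degree $d$ with $n$ markings. We assume that $(g,n)\neq(0,0)$, and that $d>m$ if $(g,n)=(0,1)$. Let $\W$ be the stack of those quasimaps for which base points have length $\leq m$, tails have degree $\geq m$, and components of degree $0$ are stable. It is a quotient stack of finite type, and has two open substacks:
\[ \St^m=\{\text{no base points of length }m\},\quad \St^{m+1}=\{\text{no tails of degree }m\}. \]
The notation is consistent as $m$ varies. The $\St^m$ are proper Deligne--Mumford stacks \cite[Theorem 7.1.6]{CKM}, and $\St^1$ consists of stable maps. We write $\W_O$ and $\St^m_O$ for the $A$-fixed loci with markings labeled by $O$. The genus and the degree will be clear from the context.

A tail of degree $m$ is given by a vector polynomial $v_0z^m+\dots+v_m$ with $v_0\neq0$, up to scaling and affine changes of $z$. Translations act freely, and the quotient by them and by scaling is a bundle of affine spaces over $\PP^N$. The stack $\T$ of tails is the further quotient by the rotations $\Gm$. Its {\em center} $\PP^N\times B\Gm$ consists of the tails $v_0z^m$, which have a base point of length $m$. The normal bundle $\nu$ of the center has positive weights, and
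\begin{equation}\label{nu}
\nu=\bigoplus_{j=1}^m\left(\O(1)\otimes(T_0\PP^1)^{j}\right)^{\oplus(N+1)}\ominus T_0\PP^1.
\end{equation}
The complement $\T^+$ of the center is a bundle of weighted projective spaces.

A subgroup $B$ acts on a tail through a character $\xi$, and on each component of $\T^B$ we have the same picture with $\nu^B$ in place of $\nu$. Let $\res$ extract the coefficient of $x^{-1}\cap[B\Gm]$ and sum over $\xi$. By homotopy invariance, homology classes on $\T^B$ are power series in $x$ over the base. The Segre formula for weighted projective bundles then gives
\begin{equation}\label{segre}
\int_{(\T^+)^B}\gamma=\res\frac{\gamma|_{center}}{\eu(\nu^B)}.
\end{equation}
The left side is the push-forward to $\PP^N$, and the formula holds after any base change.

For finite $A$-sets $O_0$ and $O$, attaching tails at the markings $O$ defines a finite map
\[ \iota_O:\ \W_{O_0\sqcup O}\times_{\prod_i\PP^N}\prod_i\T^{B_i}\to\W_{O_0}, \]
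where $i$ runs over the orbits of $O$. Its source is open in a base change of the gluing map of the smooth stacks of nodal curves. This defines $\iota_O^!$. The normal bundle is $\oplus_i\lambda_i^{B_i}$, where $\lambda_i$ smooths the $i$th node. It has the root $u_i-u$, where $u=(\xi,x)$ refers to the $i$th tail.

Let $\kappa_O^!$ be $\iota_O^!$, followed by restriction to the open set $\St^m_{O_0\sqcup O}$ and by the Gysin pull-back to the centers of the tails. For $F\in H_*(\W_{O_0})$, put
\[ \Phi_{O_0}(F):=\sum_O\frac{1}{|\Aut O|}\int_{\St^m_{O_0\sqcup O}}\ \prod_i(-\res_i)\ \frac{\kappa_O^!F}{\prod_i\eu\left((\lambda_i\oplus\nu_i)^{B_i}\right)}. \]
The denominators are expanded in negative powers of the variables $x$ of the tails. Only finitely many characters give poles, so the sum is finite. Its term with $O=\emptyset$ is the integral over $\St^m_{O_0}$.

\medskip

{\tt Lemma.} {\em For every $F\in H_*(\W_{O_0})$, we have $\int_{\St^{m+1}_{O_0}}F=\Phi_{O_0}(F)$.}

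\medskip

{\tt Proof.} Both sides depend only on the component of $F$ in $H_0$. We use induction on $d$, and check the formula on three kinds of classes.

\smallskip

{\em Step 1: classes supported on tails.} Let $F=\iota_{A/B*}\gamma$. The left side vanishes. To compute $\kappa_O^!F$, note that in the fiber product of $\iota_O$ and $\iota_{A/B}$, the orbit $A/B$ of tails is either disjoint from $O$ or embedded in it.

In the first case, the intersection has no excess, and the orbit consists of tails of the main curve. The main curve lies in $\St^m$ exactly when these tails lie in $\T^+$ and the rest lies in $\St^m$. The contribution is
\[ C(O):=\frac{1}{|\Aut O|}\int_{\St^m_{O_0\sqcup O\sqcup A/B}}\ \int_{(\T^+)^B}\ \prod_i(-\res_i)\frac{\kappa_O^!\gamma}{\prod_i\eu\left((\lambda_i\oplus\nu_i)^{B_i}\right)}. \]

In the second case, $O\cong O'\sqcup A/B$, and there are $|\Aut O|/|\Aut O'|$ embeddings. The excess class $\eu(\lambda^B)$ cancels the same factor in the denominator. By (\ref{segre}), the residue for this orbit becomes $-\int_{(\T^+)^B}$. The contribution is $-C(O')$. Summing over $O$, we get $\Phi_{O_0}(F)=0$.

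\smallskip

{\em Step 2: classes supported on base points.} Consider the stack of points of $\W_{O_0}$ with a chosen orbit $A/B$ of base points of length $m$. Its projection $j$ to $\W_{O_0}$ is finite, because in $\W$ such base points cannot collide with each other or with special points.

Remove these base points, and mark their positions. A new marking may now lie on a component of degree $0$ with just one other special point, a node. Contract such components. By our assumption on $(g,n,d)$, the result is a point of $\W_{O_0\sqcup A/B}$. Conversely, the optional bubble at a marking is described by its smoothing parameter, a vector in $\lambda$ taken up to the rotations of the bubble. Hence the source of $j$ is the union over $\xi$ of the stacks $[\lambda^B/\Gm]$ over $\W_{O_0\sqcup A/B}$.

The complement of the zero section is a copy of $\W_{O_0\sqcup A/B}$. It lies in the components where $\xi$ equals the character of the tangent line at the new marking. On it $x=x'$, the first Chern class of that line. Thus a class $\gamma=\sum\gamma_kx^k$ on the source of $j$ restricts to
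\[ \gamma^\circ=\sum\gamma_k(x')^k=-\res\frac{\gamma}{\eu(\lambda^B)}. \]
The other components have $\lambda^B=0$, and do not contribute to the residue.

Let $F=j_*\gamma$. Since $j^{-1}(\St^{m+1}_{O_0})=\St^{m+1}_{O_0\sqcup A/B}$, the left side of the formula is the integral of $\gamma^\circ$ over this stack.

On the right side, the main curve has no base points of length $m$. So the chosen ones lie on the tails indexed by $O$. This embeds $A/B$ in $O$, and confines the corresponding tails to the center. Restricting to the center produces the self-intersection class $\eu(\nu^B)$, which cancels the same factor in the denominator. The remaining residue for this orbit turns $\gamma$ into $\gamma^\circ$. Counting embeddings as in Step 1, we find $\Phi_{O_0}(F)=\Phi_{O_0\sqcup A/B}(\gamma^\circ)$. The two sides agree by the induction hypothesis.

\smallskip

{\em Step 3: other points.} Take a point of $\St^{m+1}_{O_0}$ with no base points of length $m$. It is closed in $\W_{O_0}$. Indeed, contracting the tails of degree $m$ defines a morphism $\W\to\St^{m+1}$ (see \cite{PR,St}). This morphism is the identity on $\St^{m+1}$, and turns every such tail into a base point of length $m$. For the class $F$ of our point, $\kappa_O^!F=0$ unless $O=\emptyset$, and the formula is clear.

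\smallskip

It remains to see that these classes span $H_0(\W_{O_0})$. The group $H_0(\St^{m+1}_{O_0})$ is spanned by points. A point with a base point of length $m$ is, up to a non-zero factor, the restriction of a class from Step 2: lift it along $j$ and take the closure. Any other point is covered by Step 3. After subtracting such classes, we may assume that $F$ restricts to zero on $\St^{m+1}_{O_0}$. Then $F$ comes from the closed complement, which is covered by the images of the finite maps $\iota_{A/B}$. So $F$ is a sum of classes from Step 1. $\Box$

\section{Proof of Theorem 1}

Let $\mathsf p$ be the map which associates to an object of $\Q$ its quasimap to $\PP^N$. Its relative automorphism groups are finite. We claim that it is proper.

Boundedness is standard; in case (a), it is \cite[Theorem 3.2.5]{CKM}. Take a family of quasimaps over a discrete valuation ring, with a lift to $\Q$ over the generic point. Outside its base locus, the family is a morphism to $\PP^N$. This morphism lands in $X$, and provides the lift there. The light points extend, and remain in the base locus, hence away from nodes and markings.

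It remains to extend the lift across finitely many smooth points of the special fiber. In case (a), the $G$-bundle extends uniquely \cite[Lemma 4.3.2]{CKM}, and the section extends by Hartogs' theorem, since $W$ is affine. In case (b), we apply stable reduction. The quasimap of the extension agrees with the given one outside codimension $2$, and so everywhere. This proves the claim.

Define $\F_g^m$ by integrating $[\Q]^A_\bullet$ over $\mathsf p^{-1}(\St^m)$. Then $\F_g^1=\F_g$, and $\F_g^m$ coincides with $\F_g^{0+}$ in degrees less than $m$. Let $I_{B,m}$ be the part of $I_B$ with $\deg\gs=m$, and put $\mu_B^m:=[e_BI_{B,m}]_{+}$. We apply the Lemma to
\[ F=\sum_\gs Q^\gs\,\mathsf p_*\left(\t^{O_0}\cap[\Q_{g,O_0,\gs}]^A_\bullet\right), \]
one degree at a time.

\medskip

First consider a single tail. The stack $\mathsf p^{-1}(\T)$ is the quotient of the union of the $\G_\gs$ with $\deg\gs=m$ by affine changes of $z$. The spaces $\G_\gs$ map properly and $\Gm$-equivariantly to the vector bundle over $X$ with the coordinates $v_1,\dots,v_m$.

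Apply virtual localization \cite{GP} on the $B$-fixed loci of $\G_\gs$, for each $\xi$. The locus $\G^0_\gs$ maps to the zero section by $\ev_\infty$. The Euler class of the vector bundle is $e_B(\nu)\,e_B(u)$, by (\ref{nu}). Therefore the push-forward of $[\mathsf p^{-1}(\T)]^B_\bullet$, with its Novikov weights and pulled back by $\dagger$ to the center, is
\begin{equation}\label{tail}
c_B(E)\ e_B(\nu)\ e_B(u)\,I_{B,m}(u)\cap[X\times B\Gm]^B.
\end{equation}

Near the nodes of $C$, an object of $\Q$ is a map to $X$. So the base change of $\mathsf p$ along $\iota_O$ is a fiber product over copies of $X$, one for each orbit. Its obstruction theory is the product one, corrected by the diagonals, as in the splitting axiom for stable maps.

The classes carried by light points are multiplicative under this splitting. So is $c(R\pi_*\E)$, up to a factor $c_{B_i}(E)^{-1}$ for each orbit of nodes, which cancels the first factor in (\ref{tail}). Since Gysin maps commute with $\mathsf p_*$, the class $\kappa_O^\dagger F$ is obtained from $\t^{O_0}\cap[\Q_{g,O_0\sqcup O}]^A_\bullet$ by inserting
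\[ e_{B_i}(\nu_i)\,e_{B_i}(u)\,I_{B_i,m}(u)\cap[B\Gm]^{B_i} \]
at the $i$th orbit, and pushing forward by $\mathsf p$.

By (\ref{dagger}), the fraction in the definition of $\Phi$ equals $\kappa_O^\dagger F$ divided by $\prod_ie_{B_i}(\lambda_i\oplus\nu_i)$. Also $[B\Gm]^B=e_B'(0)\,[B\Gm]$, so that $\res(f\cap[B\Gm]^B)=\Res f$. By (\ref{cauchy}), the $i$th orbit thus carries the insertion
\[ -\Res_u\ \varphi_{B_i}(u_i-u)\,e_{B_i}(u)\,I_{B_i,m}(u)=\mu^m_{B_i}(u_i). \]
Summing over $O_0$ and $O$, we obtain
\[ \F_g^{m+1}(\t)=\F_g^m(\t+\mu^m),\qquad g\geq1. \]
Since $\mu=\sum_{m\geq1}\mu^m$, iteration proves the second statement of Theorem 1.

\medskip

In genus $0$, define $J_A^m(\t)$ as the sum of $\t_A+\sum_{k<m}e\,I_{A,k}$ and the correlator terms of the J-function, computed on $\mathsf p^{-1}(\St^m)$. The terms with the single marking $0$ are included only in degrees $\geq m$. Then $J_A^1=J_A$. We claim that
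\[ J_A^{m+1}(\t)=J_A^m(\t+\mu^m). \]

Pair both sides with a class on $X$, and expand $\varphi_A(u+u_0)$ in powers of the Chern class of the tangent line at $0$. The argument above then matches all correlator terms, except for the one with a single marking in degree $m$, which the Lemma excludes.

In this case $\St^m=\T^+$, and the tangent line at the marking $\infty$ has the root opposite to that of $T_0\PP^1$. By (\ref{segre}), (\ref{tail}) and (\ref{cauchy}), this term of $J_A^m$, as a function of $w$, equals
\[ \Res_u\ \varphi_A(w-u)\,e(u)\,I_{A,m}(u)=[e\,I_{A,m}]_{-}(w). \]
Together with the summand $\mu_A^m=[e\,I_{A,m}]_{+}$, it gives $e\,I_{A,m}$. This is the remaining term of $J_A^{m+1}$, and the claim follows.

Now set $\t=0$. In degrees less than $m$, we have $J_A^m(0)=e\,I_A$. On the other hand, $J_A^m(0)=J_A(\mu^1+\dots+\mu^{m-1})$. Letting $m$ grow, we get $e\,I_A=J_A(\mu)$. The same argument, applied to the group $B$ with the orientation $e_B$, gives $e_BI_B=J_B(\mu)$. $\Box$

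\end{document}
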